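# Exact Rates for Estimation of Totally Positive Densities That May Vanish

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the minimax squared Hellinger risk for $\beta$-Hölder totally positive densities on $[0,1]^d$ in terms of the sample size $N$ and a pointwise lower bound $t\ge0$ on the density. For fixed $t>0$, our upper and lower bounds agree up to constants for all $d\ge 2$ and $\beta>0$. For $t=0$, they agree up to constants outside the range $2<\beta\le 2d-2$, and up to logarithms inside it. In the plane, the rate without a lower bound is $N^{-\beta/(\beta+1)}$ for $\beta\le2$ and $N^{-(\beta+2)/(\beta+4)}$ for $\beta\ge2$. Total positivity then gives a polynomial gain at every level of smoothness.

## 1. Introduction

A nonnegative function $p$ on $[0,1]^d$ is *multivariate totally positive of order 2* (MTP₂) when
$$p(x\wedge y)\,p(x\vee y)\ge p(x)\,p(y)\qquad\text{for all }x,y,$$
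with minima and maxima taken coordinatewise. For positive $p$, this says that $\log p$ is supermodular. The condition is a standard model of positive dependence [12].

Hütter, Mao, Rigollet and Robeva [10] studied $\beta$-Hölder MTP₂ densities on the square that are bounded away from zero. They found the minimax Hellinger rate up to logarithmic factors for $\beta\ge1/2$. They conjectured the rate for $\beta<1/2$, and they left open both higher dimensions and the dependence on the infimum of the density. We address these three questions and determine the logarithmic factors.

**Main contribution.** In the plane, our result reads as follows.

**Theorem 1 (Informal statement for $d=2$).** *The minimax squared Hellinger risk for $\beta$-Hölder MTP₂ densities has the following order, up to constant factors.*

| Smoothness | Bounded away from zero | No lower bound |
|---|---|---|
| $0<\beta<1$ | $N^{-2\beta/(2\beta+1)}$ | $N^{-\beta/(\beta+1)}$ |
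| $1\le\beta<2$ | $N^{-2/3}\log N$ | $N^{-\beta/(\beta+1)}$ |
| $\beta\ge2$ | $N^{-\beta/(\beta+1)}$ | $N^{-(\beta+2)/(\beta+4)}$ |

The middle column proves the conjecture of [10]. It also closes the gap between $N^{-2/3}$ and $N^{-2/3}(\log N)^{4/3}$ left there for $1\le\beta<2$. The last column should be compared with $N^{-\beta/(\beta+2)}$, the rate under smoothness alone. Once the density may vanish, total positivity helps even for $\beta>2$, where [10] found no gain for positive densities.

Theorems 4 and 5 treat every dimension and allow the lower bound to depend on $N$. They leave a logarithmic or smaller gap in two situations, which Theorem 4 specifies.

**Related work.** Maximum likelihood under total positivity is studied in [15, 16]. Birgé [1] showed that Hellinger rates for smooth densities change when the lower bound is dropped. The logarithm in Theorem 1 has the same origin as the one in the entropy of bivariate distribution functions [4] and in entirely monotone regression [7]. Our lower bound adapts the Riesz product proof of the small ball inequality [17, 18] to Hölder classes.

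The upper bounds borrow several ideas:

- the description of sublattices by pairs of coordinates [19];
- hyperbolic cross expansions, used for this problem in [10, 11];
- coding on adaptive trees [3], and telescoping along diagonals as for monotone functions [9].

Lemma 7 is analogous to the weak-$\ell^1$ estimate for functions of bounded variation [6]. Lemma 9 is a rectangle-counting argument in the spirit of [5, 13].

**Organization.** Section 2 states two deterministic results on which the upper bounds rest. Section 3 gives the estimator and the minimax bounds. Section 4 contains the proofs, and Section 5 lists what remains open. Quoted results are collected in Appendix A.

**Notation.** Constants $c,C$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$, $\beta$ and the Hölder radius $R$. In particular, they do not depend on $t$. We assume that $N$ exceeds such a constant. We put $L=\log N$, and $\tilde O(\cdot)$ hides powers of $L$.

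We write $\operatorname{Hel}^2(p,q)=\int(\sqrt p-\sqrt q)^2$. The norm $\|\cdot\|_{C^\beta}$ is the maximum of the sup norms of the derivatives of order at most $\lceil\beta-1\rceil$ and the $(\beta-\lceil\beta-1\rceil)$-Hölder seminorms of those of top order. Boxes are closed and axis-parallel, and $|B|$ is the volume of $B$. An *$H$-cube* is a dyadic cube of side $H$. A function $\sum_if_i(x_i)$ is called *additive*.

## 2. MTP₂ functions on boxes

### 2.1. Decomposition

Let $\mathcal P$ consist of the functions $p:\mathbb R^d\to[0,1]$ with $\|p\|_{C^\beta}\le1$ that are MTP₂ on $[0,1]^d$. Integrals and level sets refer to the unit cube, and $a_i=a_i^p$ is the $i$th marginal of $p$.

Let $\mathcal S$ consist of the continuous supermodular functions $f:[0,1]^d\to[-1,1]$ with variation at most $1$ on every axis-parallel line. We identify a function on a box with its rescaling to the unit cube. Put $\gamma=\beta\wedge2$.

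**Proposition 2.** *Let $0<s\le1/2$ and $\ell=\log(2/s)$. There are $\tau>0$ and a power of two $n\asymp s^{-1/\gamma}$ with the following property. Every $p\in\mathcal P$ has a family $\mathcal B_s(p)$ of non-overlapping boxes with vertices in $n^{-1}\mathbb Z^d$, whose union $U\subseteq[0,1]^d$ contains $\{p\ge s\}$, such that:*

1. *$\sum_B|B|^{1/2}\lesssim\ell^C$.*
2. *For every $H$, the $H$-cubes that meet $U$ without lying in $U$ have total volume $O(H)$.*
3. *If $p(x)\ge s/4$, then $\min_ia_i(x_i)\ge3\tau$.*
4. *Each $B$ carries a function $\phi_B^p\in C\ell\,\mathcal S$ that equals $\log p(x)-\sum_i\log a_i(x_i)$ wherever $\min_ia_i(x_i)\ge\tau$.*

Since $n^{-d}\le|B|\le1$, part 1 gives
$$\sum_B|B|^\alpha\lesssim\ell^Cn^{d(1/2-\alpha)_+}\qquad(\alpha>0).\tag{2.1}$$

### 2.2. Entropy bounds

A *record* on a class of functions is a map to a finite set. Its *length* is the logarithm of the size of that set. We build records in stages, and the format of a stage may depend on earlier stages. For $\mathcal G\subset L^2([0,1]^d)$ and $m>0$, define the *cost*
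$$\mathsf c_m(\mathcal G)=\inf_{\text{records}}\Big\{\text{length}+m\sup\|f-f'\|_2^2\Big\},$$
where $f,f'$ range over pairs with the same record. Costs are subadditive over orthogonal decompositions.

Let $P_j$ be the orthogonal projection of $L^2[0,1]$ onto piecewise polynomials of degree at most $\lceil\beta-1\rceil$ on dyadic intervals of length $2^{-j}$. Put $P_{-1}=0$ and
$$W_{\mathbf j}=\bigotimes_{i=1}^d(P_{j_i}-P_{j_i-1}).$$
We call these projections *blocks*. Let $\Pi_J$ be the sum of the blocks with at most one index greater than $J$.

**Proposition 3.** *Set $\alpha_2=1/3$, $\alpha_3=3/7$, and $\alpha_d=(d-1)/(d+2)$ for $d\ge4$. For $m\ge1$,*
$$\mathsf c_m(\mathcal S)\lesssim\begin{cases}m^{1/3}\log(2m),&d=2,\\ m^{\alpha_d},&d\ge3.\end{cases}$$
*For $d\ge5$, we also have $\mathsf c_m(\Pi_J\mathcal S)\lesssim\sqrt m\,2^{(d-4)J/2}$.*

## 3. Smooth MTP₂ density estimation

For $d\ge2$, $\beta>0$ and $0\le t\le1/2$, let $\mathcal F_t$ be the set of MTP₂ densities $\rho$ on $[0,1]^d$ with $\|\rho\|_{C^\beta}\le R$ and $\rho\ge t$. The minimax risk based on $N$ independent observations is
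$$\mathfrak R_N(t)=\inf_{\hat\rho}\sup_{\rho\in\mathcal F_t}\mathbb E\operatorname{Hel}^2(\hat\rho,\rho).$$

### 3.1. Estimator

Section 4.3 constructs a record on $\mathcal F_t$. It stores the marginals, the boxes of Proposition 2, and approximations to the functions $\phi_B$. We choose one density for each value of the record and select among these by Birgé's testing procedure (A1). The resulting estimator belongs to $\mathcal F_t$.

### 3.2. Upper and lower bounds

Put $\bar\beta=\beta\vee1$ and
$$u_k=\min\Big\{N^{-\frac\beta{\beta+k}},\ t^{-\frac k{2\beta+k}}N^{-\frac{2\beta}{2\beta+k}}\Big\},$$
where the second entry is infinite if $t=0$. This is the rate in dimension $k$ without a shape constraint. Define
$$r_N(t)=\begin{cases}
u_1+N^{-2/3}\log N,&\beta<2,\ d=2,\\
u_1+N^{-4/7},&\beta<2,\ d=3,\\
u_1+N^{-(\bar\beta+2)/(2\bar\beta+d)},&\beta<2,\ d\ge4,\\
\min\{u_d,\ N^{-(\beta+2)/(\beta+2+d)}\},&\beta\ge2.
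\end{cases}$$

**Theorem 4 (Upper bounds).** *We have $\mathfrak R_N(t)\lesssim r_N(t)$, except in the following two cases, where the bound holds with an extra factor.*

- *If $2<\beta\le2d-2$ and $t<N^{-(\beta-2)/(\beta+2+d)}$, the factor is $(\log N)^C$.*
- *If $(d,\beta)=(2,1)$ and $t>(\log N)^{-4}$, the factor is $\log^C(2/t)$.*

The first case is empty in the plane. The second factor is constant for fixed $t$, and it is always $O((\log\log N)^C)$.

**Theorem 5 (Lower bounds).** *If $R\ge R_0(d,\beta)$, then $\mathfrak R_N(t)\gtrsim r_N(t)$ in all cases. If moreover $2<\beta<d-2$, then*
$$\mathfrak R_N(0)\gtrsim r_N(0)\,(\log N)^{\frac{d-\beta-2}{d+\beta+2}}.$$

Thus some logarithmic factor is necessary in part of the first exceptional range. Theorem 1 follows by taking $d=2$ and $t$ fixed.

## 4. Proofs

We prove the two propositions, then the upper bounds, then the lower bounds.

### 4.1. Proof of Proposition 2

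#### 4.1.1. Local regularity

There is $c_0\in(0,1/2]$ such that, for $p\in\mathcal P$,
$$|y-x|_\infty\le c_0p(x)^{1/\gamma}\quad\Longrightarrow\quad|p(y)-p(x)|\le p(x)/2.\tag{4.1}$$
For $\beta\le1$ this is immediate. For $\beta>1$ we use Glaeser's classical argument. In the inequality $0\le p(x)+\nabla p(x)\cdot v+C|v|^\gamma$, take $|v|=p(x)^{1/\gamma}$. This gives $|\nabla p|\lesssim p^{1-1/\gamma}$, and (4.1) follows by Taylor's formula.

If $1<\beta\le2$, then $(p(y)/p(x)-1)^2\lesssim|y-x|^\beta/p(x)$ in the same neighbourhood. Hence
$$\log p(y)=\log p(x)+\frac{\nabla p(x)\cdot(y-x)}{p(x)}+O\Big(\frac{|y-x|^\beta}{p(x)}\Big).\tag{4.2}$$
Part 3 follows from (4.1) with $\tau=cs^{1+(d-1)/\gamma}$.

#### 4.1.2. The boxes

Let $n$ be the least power of two with $1/n\le c_0s^{1/\gamma}$. Index the $(1/n)$-cubes by $[n]^d$, and let $A$ index those meeting $\{p\ge s\}$. On these cubes $p\ge s/2$. For $i\ne j$, define the nondecreasing function
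$$G_{ij}(l)=\max\{k_i':k'\in A,\ k_j'\le l\},\qquad\max\emptyset=0.$$
Let $U$ be the union of the cubes $k$ with $k_i\le G_{ij}(k_j)$ for all $i\ne j$. It contains $\{p\ge s\}$.

The constraint for $(i,j)$ defines a set that is preserved by decreasing $x_i$ and increasing $x_j$. In a chain of $H$-cubes in the direction $e_j-e_i$, only $O(1)$ cubes meet both this set and its complement. There are $O(H^{1-d})$ such chains, which proves part 2.

The triangle $\{(k,l)\in[n]^2:k\le l\}$ splits into $1+\log_2n$ families of rectangles. One family is the diagonal. Each other family consists of the products (left half) × (right half) of the dyadic intervals of one length. Within a family, the projections on either axis are disjoint. Pulling back the second coordinate by $G_{ij}$ gives a decomposition of the $(i,j)$ constraint with the same properties. Let $\mathcal B_s(p)$ consist of the boxes obtained by intersecting one rectangle for each ordered pair, whenever the resulting index set is nonempty.

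Fix one family for each ordered pair $e$, and label its rectangles by $\lambda_e$. The $i$th side length of the intersection is a function $f_i$ of $(\lambda_e)_{e\ni i}$. Disjointness of the projections gives $\sum f_i\le1$. Each label enters exactly two of the $f_i$, so (A3) yields
$$\sum_\lambda\prod_if_i^{1/2}\le1.$$
There are $(1+\log_2n)^{d(d-1)}$ choices of families. This proves part 1.

#### 4.1.3. The functions $\phi_B$

Let $x\in U$ satisfy $\min_ia_i(x_i)\ge\tau$. For each $i$, there is a point $y^{ii}$ with $y_i^{ii}=x_i$ and $p(y^{ii})\ge\tau$. For $i\ne j$, translate $x$ into a cube of $A$ that witnesses the $(i,j)$ constraint. This gives $y^{ij}$ with $y^{ij}_i\ge x_i$, $y_j^{ij}\le x_j$ and $p(y^{ij})\ge s/2$. Then
$$x=\bigvee_i\bigwedge_jy^{ij}.$$
Since $p\le1$, both $p(y\wedge y')$ and $p(y\vee y')$ are at least $p(y)p(y')$. Therefore
$$p(x)\ge\tau':=\tau^d(s/2)^{d(d-1)}.$$
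So $\phi=\log p-\sum_i\log a_i$ is continuous, supermodular and $O(\ell)$ on the compact product set $X=B\cap\prod_i\{a_i\ge\tau\}$.

We next bound its variation along a line $\{(\xi,z)\}\cap X$. Put
$$\delta=c_0\tau'^{1/\gamma},\qquad z^-=z\wedge(1-\delta)\mathbf 1,\qquad a^+(\xi)=\int_{z'\ge z^-}p(\xi,z')\,dz',$$
and write
$$\frac{p(\xi,z)}{a_1(\xi)}=\frac{p(\xi,z)}{p(\xi,z^-)}\cdot\frac{p(\xi,z^-)}{a^+(\xi)}\cdot\frac{a^+(\xi)}{a_1(\xi)}.$$
The first two factors are monotone in $\xi$ by the MTP₂ inequality. The third is monotone by (A4): for $\xi<\xi'$, apply it to
$$p(\xi,\cdot)\mathbb 1_{\{\cdot\ge z^-\}},\qquad p(\xi',\cdot),\qquad p(\xi',\cdot)\mathbb 1_{\{\cdot\ge z^-\}},\qquad p(\xi,\cdot).$$
By (4.1), all numerators and denominators lie in $[\delta^{d-1}\tau'/2,1]$. The variation of $\phi$ is therefore $O(\ell)$.

Extend $\phi$ from $X$ to $B$ one coordinate at a time, linearly across gaps and constantly beyond the extreme points. This preserves continuity, increasing differences and both bounds. If $X$ is empty, take $\phi_B^p=0$. ∎

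### 4.2. Proof of Proposition 3

#### 4.2.1. Single blocks and dimensions two and three

By symmetry, we order the indices of a block as $j_1\ge\dots\ge j_d$. Put $D=2^{j_1+\dots+j_d}$.

**Lemma 6.** *If $\|W_{\mathbf j}f\|_1\le b$ for all $f\in\mathcal G$, then for each fixed $\lambda\in(0,1)$,*
$$\mathsf c_m(W_{\mathbf j}\mathcal G)\le C_\lambda D\,(mb^2/D)^{\lambda/2}.$$

*Proof.* The range of the block has an orthonormal basis of size $D'\asymp D$. Its elements are $O(\sqrt D)$ and have supports of bounded overlap. After multiplication by $\sqrt m$, the coefficient vector therefore has $\ell^1$ norm at most $k=Cb\sqrt{mD}$.

Round it toward zero to an integer vector. The squared error is at most $\min(D',k)$, and the length is at most $\log\binom{2D'+\lfloor k\rfloor}{\lfloor k\rfloor}$. Both are at most $C_\lambda D^{1-\lambda}k^\lambda$. ∎

For $f\in\mathcal S$, we have
$$\|W_{\mathbf j}f\|_1\lesssim2^{-j_1-j_2}.\tag{4.3}$$
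If $j_2=0$, this follows from the bounds on $f$ and its variation. Otherwise, fix $x_3,\dots,x_d$. On a dyadic rectangle with sides $2^{1-j_1}$ and $2^{1-j_2}$, the function differs from an additive one by at most its mixed increment over the rectangle. These increments sum to at most $4$. The first two factors of $W_{\mathbf j}$ act separately on each rectangle and annihilate additive functions. The other factors are bounded on $L^1$. This proves (4.3), and the case $j_2\ge1$ used only boundedness and supermodularity.

For $d=2$, a block costs $O(D(m/D^3)^{\lambda/2})$. Take $\lambda<2/3$ when $D\le m^{1/3}$, and $\lambda>2/3$ otherwise. There are $1+\log_2D$ blocks for each $D$, so the total is $O(m^{1/3}\log(2m))$.

For $d=3$, we have $2^{-j_1-j_2}\le D^{-2/3}2^{-(j_1-j_3)/3}$. A block therefore costs
$$O\big(D(m/D^{7/3})^{\lambda/2}\,2^{-\lambda(j_1-j_3)/3}\big).$$
Choose $\lambda$ on either side of $6/7$ in the same way. The last factor makes the sum over blocks with a given $D$ converge, and the total is $O(m^{3/7})$.

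#### 4.2.2. Oscillation modulo additive functions

For a cube $Q=[a,b]$, define $\Omega(Q)=\sum_i\Omega_i(Q)$, where
$$\Omega_i(Q)=f(b)-f(a_i,b_{-i})-f(b_i,a_{-i})+f(a).$$
By supermodularity, $\Omega$ increases with $Q$. Changing one coordinate at a time shows that, on $Q$,
$$0\le f(x)-f(a)-\sum_i\big(f(x_i,a_{-i})-f(a)\big)\le\Omega(Q).\tag{4.4}$$
Moreover,
$$\sum_{2^{-j}\text{-cubes }Q}\Omega(Q)\lesssim2^{(d-2)j}.\tag{4.5}$$
Indeed, the sum of the $\Omega_i(Q)$ telescopes first in the $i$th coordinate. It then telescopes along each of the $O(2^{(d-2)j})$ diagonals of the remaining grid.

The operator $T_J=I-\Pi_J$ is the sum, over index sets $S$ with $|S|\ge2$, of $\bigotimes_{i\in S}(I-P_J)\bigotimes_{i\notin S}P_J$. It acts separately on each $2^{-J}$-cube and annihilates additive functions. Thus, in every dimension,
$$|T_Jf|\lesssim\Omega(Q)\ \text{ on each }2^{-J}\text{-cube }Q,\qquad\|T_Jf\|_1\lesssim4^{-J}.\tag{4.6}$$

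Dimension four needs an estimate across all scales, which we prove in Section 4.2.4.

**Lemma 7.** *If $d=4$, $f\in\mathcal S$ and $v>0$, then at most $C/v$ dyadic cubes satisfy $|Q|^{1/2}\Omega(Q)\ge v$.*

#### 4.2.3. Dimensions four and higher

To each $2^{-j}$-cube $Q$, attach the restrictions to $Q$ of the blocks with $j_d=j+1$. Put $z_Q=\sqrt{m|Q|}\,\Omega(Q)$. The blocks with $j_d=0$ form one more group, which obeys the estimates below with $z=\sqrt m$ and $j=0$. These groups give an orthogonal decomposition.

If $z_Q<1$, record nothing. By (4.4), the group then costs $O(z_Q^2)$. The cubes with $z_Q\ge1$ form a rooted tree. We record this tree and the integers $\lfloor\log_2z_Q\rfloor$, with length $O(1+\sum\log(2z_Q))$.

For a cube of the tree, subtract the additive function in (4.4) and rescale. The attached blocks now have $j_d=1$. By Lemma 6 and (4.3), each costs
$$O\big(z_Q^\lambda\,2^{(1-\lambda/2)(j_1+\dots+j_{d-1})-\lambda(j_1+j_2)}\big).\tag{4.7}$$

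For $d=4$, the three-dimensional computation above bounds the sum of (4.7) by $O(z_Q^{6/7})$. By Lemma 7, $\#\{Q:z_Q\ge z\}\lesssim\sqrt m/z$. Summing over dyadic $z$ gives
$$\mathsf c_m(\mathcal S)\lesssim m^{3/7}+\sum_Q\min(z_Q^2,z_Q^{6/7})\lesssim\sqrt m.$$

For $d\ge5$, consider first $\Pi_J\mathcal S$. Only cubes with $j\le J$ and rescaled blocks with $j_2\le J-j$ occur. With $\lambda=1-1/(2d+6)$, the sum of (4.7) is
$$O\big(z_Q\,2^{((d-4)/2-1/4)(J-j)}\big).$$
By (4.5), the $z_Q$ at scale $j$ sum to $O(\sqrt m\,2^{(d-4)j/2})$. Summing over $j$ proves the bound for $\Pi_J\mathcal S$.

Suppose next that $f$ is $O(1)$-Lipschitz. Then (4.6) gives $\|T_Jf\|_2^2\lesssim2^{-3J}$. The choice $2^J\asymp m^{1/(d+2)}$ yields the cost $O(m^{(d-1)/(d+2)})$.

A change of variables reduces general $f\in\mathcal S$ to this case. Every increment of $f$ in direction $i$ lies between the corresponding increments on the edges $x_{-i}=\mathbf 0$ and $x_{-i}=\mathbf 1$. Let $v_i(\xi)$ be the sum of the variations over $[0,\xi]$ on these two edges, and put
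$$\pi_i(\xi)=\frac{\xi+v_i(\xi)}{1+v_i(1)}.$$
Then $\tilde f=f\circ\pi^{-1}\in\mathcal S$ is $3$-Lipschitz in each variable, and each $\pi_i^{-1}$ is $3$-Lipschitz. Hence
$$\|f-f'\|_2\lesssim\|\tilde f-\tilde f'\|_2+\sum_i\|\pi_i-\pi_i'\|_2.$$
The monotone functions $\pi_i$ cost $O(m^{1/3})$, by Lemma 6 in one variable. ∎

#### 4.2.4. Proof of Lemma 7

Extend $f$ to $\mathbb R^4$ by projecting each coordinate onto $[0,1]$, and mollify. By uniform approximation, it suffices to treat smooth supermodular $f:\mathbb R^4\to[-1,1]$. Let $\nu$ have density $\sum_{i<k}\partial_i\partial_kf\ge0$, and write $Q(x,r)=x+[-r,r]^4$. We claim that
$$\nu(Q(x,r))\lesssim r^2\Omega(Q(x,r))\lesssim\nu(Q(x,3r)).\tag{4.8}$$
The first inequality holds because each two-dimensional mixed increment in a cube is at most $\Omega$. For the second, the function $F(z)=f(x_1+r,z)-f(x_1-r,z)$ is nondecreasing. So for $|u|_\infty\le r$,
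$$\Omega_1(Q(x,r))\le\int_{-2r}^{2r}\sum_k\partial_kF(x_{-1}+u+w\mathbf 1)\,dw.$$
Averaging over $u$ proves the claim.

By (4.8) and the monotonicity of $\Omega$, we have $\nu(Q(x,r))\lesssim r^2$ and $\nu(Q(x,Ar))\gtrsim A^2\nu(Q(x,r))$ for $A\ge1$. Define
$$M(x,r)=\int\Big(1+\frac{|x-y|_\infty}r\Big)^{-8}d\nu(y)=\int_0^\infty\frac{8\,\nu(Q(x,ur))}{(1+u)^9}\,du.$$
Then $M(x,Ar)\gtrsim A^2M(x,r)$ as well. For a dyadic cube $Q=Q(x_Q,r_Q)$, put $M_Q=M(x_Q,r_Q)$. By (4.8), $M_Q\gtrsim|Q|^{1/2}\Omega(Q)$.

Fix $y$ and $k\ge0$. Consider the dyadic cubes with
$$v\le M_Q<2v,\qquad 2^k\le1+|x_Q-y|_\infty/r_Q<2^{k+1}.$$
For these, $M(y,r_Q)$ is within a factor $2^{8k+9}$ of $v$. The growth of $M$ leaves only $O(k+1)$ possible sizes. There are $O(2^{4k})$ such cubes of each size, and none unless $|y|\lesssim2^k$. Consequently,
$$v\,\#\{Q:v\le M_Q<2v\}\lesssim\sum_k(k+1)2^{4k}2^{-8k}\,\nu(Q(0,C2^k))\lesssim1.$$
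Summing over $v,2v,4v,\dots$ finishes the proof. ∎

### 4.3. Proof of Theorem 4

#### 4.3.1. Setup: removing the marginals

For $\rho\in\mathcal F_t$, put
$$p(y)=c\,\rho\big(\sin^2(\pi y_1/2),\dots,\sin^2(\pi y_d/2)\big).$$
For small $c$, we have $p\in\mathcal P$ and $p\ge ct$. For two such functions, let $\Delta=(p-q)^2/(p+q)$. The Jacobian is bounded, so the squared Hellinger distance between the original densities is $O(\int\Delta)$.

The *price* of a record is its length plus $N\sup\int\Delta$, with the supremum over pairs having the same record. By (A1), it suffices to find a record whose price is $O(N)$ times the claimed risk bound. From now on, $p$ and $q$ denote functions with the same record.

By (A2), recording a Hölder function of $k$ variables to uniform accuracy $\eta$ has price
$$O\big(\eta^{-k/\beta}+N\min(\eta,\eta^2/t)\big).$$
The best $\eta$ gives $O(Nu_k)$. In particular, $\mathfrak R_N(t)\lesssim u_d$.

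For the other bounds, we always begin by recording the marginals in this way. Put
$$g_0(x)=\sum_i\min\Big\{1,\Big|\log\frac{a_i^p(x_i)}{a_i^q(x_i)}\Big|\Big\}.$$
Since $\min\{1,|\log(a/b)|\}\le3|a-b|/(a+b)$, integrating out the other coordinates gives
$$\int(p+q)g_0^2\lesssim u_1.\tag{4.9}$$

Suppose that $B\in\mathcal B_s(p)\cap\mathcal B_s(q)$, and let $g=\min\{1,|\phi_B^p-\phi_B^q|\}$. On $B\cap\{p\vee q\ge s\}$, we have
$$\frac{|p-q|}{p+q}\le g_0+g.$$
If all marginals are at least $\tau$, this follows from part 4 of Proposition 2. Otherwise, part 3 shows that two corresponding marginals have ratio at least $3$, so $g_0\ge1$. Distinguishing which of $g_0$ and $g$ is larger, we obtain on the same set
$$\Delta\le4(p+q)g_0^2+\min\{4(p+q)g^2,\ 2|p-q|g\}.\tag{4.10}$$

#### 4.3.2. Case $\beta\le2$, excluding $d=\beta=2$

Let $s$ range over the powers of two between $(N^{-1}\vee ct)/2$ and $1/2$. Put $E_s=\{s\le p\vee q\le2s\}$. Outside these sets, $\Delta\le2/N$.

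For $B\in\mathcal B_s(p)$, let $m_B=Ns|B|$. If $m_B\ge1$, record the position of $B$, with length $O(\ell)$, and record $\phi_B^p$ using Proposition 3 with $m=m_B$. An unrecorded box of $p$ or $q$ contributes $O(m_B)$ to $N\int_{E_s}\Delta$. By (4.9), (4.10) and (2.1), the price is $O(Nu_1+\sum_s\Sigma_s)$, where
$$\Sigma_s=\sup_p\ \ell^2\sum_B\min(m_B,m_B^{\alpha_d})\lesssim\ell^C(Ns)^\alpha s^{-\frac d\beta(1/2-\alpha)_+}\tag{4.11}$$
for every $\alpha\in[\alpha_d,1]$. For $d=2$, each $\Sigma_s$ carries an extra factor $L$.

**Dimension two.** Taking $\alpha=1/3$ and $\alpha=1/2$ bounds the sum by
$$CL\sum_s\ell^C\min\{(Ns^{1-1/\beta})^{1/3},\ (Ns)^{1/2}\}.$$

- For $\beta>1$, this is $O(N^{1/3}L)$.
- For $\beta<1$, it is $\tilde O(N^{1/(\beta+2)})$, which is $o(N^{1/(2\beta+1)})$ and hence $O(Nu_1)$.
- For $\beta=1$, it is $O(N^{1/3}L\log^C(2/t'))$ with $t'=t\vee N^{-1/2}$. If $t\le L^{-4}$, this is absorbed by $Nu_1=(N/t')^{1/3}$.

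**Dimension three.** For $\beta>1/2$, take $\alpha=3/7$. The exponent of $s$ is positive, so the sum is $O(N^{3/7})$. For $\beta\le1/2$, take $\alpha=1/2$ and note that $N^{1/2}\le Nu_1$.

**Dimension at least four.** Taking $\alpha=\alpha_d$ gives $O(N^{\alpha_d})$. This is the required bound if $d=4$ or $\beta\le1$.

It remains to treat $d\ge5$ and $1<\beta\le2$. The target price is $N^a$, where $a=(d+\beta-2)/(d+2\beta)>1/2$. Also record $p$ to uniform accuracy $\eta=N^{-a\beta/d}$, with length $O(N^a)$.

By (4.11), the levels $s<2\eta$ contribute $\tilde O((N\eta)^{\alpha_d})$. This is $o(N^a)$, because
$$\frac{\beta+2}{d+\beta-2}\le\frac{\beta+2}{d-1}<\frac3{d-1}+\frac\beta d.$$

At a level $s\ge2\eta$, both $p$ and $q$ are at least $s/2$ on $E_s$. For each box with $m_B\ge1$, we now record only $\Pi_J\phi_B^p$, where
$$w=2^{-J}\asymp\big(s/(N|B|)\big)^{1/(d+2\beta)}.$$
For both $p$ and $q$, we have $|T_J\phi_B|\lesssim\ell w^\beta/s$ on $B\cap E_s$. If $w^\beta\le cs$, this follows from (4.1), (4.2) and parts 3 and 4 of Proposition 2, since $T_J$ annihilates additive functions. Otherwise it follows from $|\phi_B|\lesssim\ell$.

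Together with (4.6), this shows that the box contributes at most
$$C\ell^2\big(\sqrt{m_B}\,w^{-(d-4)/2}+N|B|w^{\beta+2}\big)\asymp\ell^2(N|B|)^as^{1-a}.$$
This also bounds the contribution of an unrecorded box. By (2.1), the sum over $B$ and $s$ is $O(N^a)$.

#### 4.3.3. Case $\beta\ge2$, up to logarithms

Put $h=N^{-1/(\beta+2+d)}$. The target price is $h^{-d}=Nh^{\beta+2}$. Since $\beta d\ge\beta+2$, we have $u_1\le h^{\beta+2}$.

Record $p$ to uniform accuracy $h^\beta$. Apply Proposition 2 at the single level $s=1/N$, and put $K=h^{-d}L^{-C_0}$. Record each box with $K|B|^{1/2}\ge1$. For such a box, let $J=J_B$ be the largest integer with $2^{dJ}\le K|B|^{1/2}$.

Proposition 3, with $m=2^{(d+4)J}$, gives a record of length $\tilde O(2^{dJ})$ for which
$$\|\Pi_J(\phi_B^p-\phi_B^q)\|_2=\tilde O(4^{-J}),\tag{4.12}$$
in the rescaled norm. The total length of the box records is $\tilde O(K)$. This is $O(h^{-d})$ for a large enough constant $C_0$.

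Outside the recorded boxes, set $g=\mathbb 1\{p\vee q\ge1/N\}$. Then (4.10) holds everywhere after adding $2/N$ to its right-hand side. By (4.6), (4.12) and (2.1),
$$\int g=\tilde O\Big(\sum_{B\in\mathcal B_s(p)\cup\mathcal B_s(q)}|B|\,(K|B|^{1/2})^{-2/d}\Big)=\tilde O(h^2).\tag{4.13}$$
Since $|p-q|\le h^\beta$, we obtain $\int\Delta=\tilde O(h^{\beta+2})$.

Combined with $\mathfrak R_N(t)\lesssim u_d$, this proves the theorem for $2<\beta\le2d-2$. Here we use that $r_N(t)=u_d$ when $t\ge h^{\beta-2}$.

#### 4.3.4. Removing the logarithms on flat cubes

Now assume that $\beta>2d-2$ or $d=\beta=2$. We keep the record of Section 4.3.3 and refine it. We need two lemmas, proved in Sections 4.3.6 and 4.3.7.

**Lemma 8.** *Let $\beta\ge2$, and let $\mathcal G$ consist of the functions with $\|f\|_{C^\beta}\le A$ and $\sum_{i<k}\|\partial_i\partial_kf\|_1\le V$. Fix $\lambda,\mu>0$ with $\lambda+\mu<1$ and $\lambda(d+4)+\mu(d+2\beta)=2d$. Then, with a constant that also depends on $\lambda$,*
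$$\mathsf c_m(\mathcal G)\lesssim(mA^2)^{1/(2\beta+1)}+(mV^2)^{\lambda/2}(mA^2)^{\mu/2}.$$

**Lemma 9.** *Let $\beta\ge2$, $p\in\mathcal P$ and $s,\kappa>0$. The $H$-cubes on which $s\le p\le8s$ and $\partial_1\partial_2\log p$ has average at least $\kappa$ have total volume $O(\kappa^{-1/3})$.*

Choose a dyadic $H\asymp h^{1-1/(2\beta)}$, and put $s_1=h^{\beta-3/2}$. Call an $H$-cube $Q$ *low* if $\max_Qp\le s_1$. Call it *flat* if it is not low and $\max_Qp\le4\min_Qp$.

For a flat cube, choose a power of two $s_Q\le1/2$ with $s_Q\le p\le8s_Q$ on $Q$. Let $\kappa_Q$ be the least power of two that is at least $1$ and at least the average of $\sum_{i<k}\partial_i\partial_k\log p$ over $Q$. Then $s_Q\ge s_1/8$ and $\kappa_Q\lesssim H^{-2}$. Record the type of every cube and these numbers. The length is $\tilde O(H^{-d})=o(h^{-d})$.

Fix a representative $p_0$ for each value of the record so far. On a flat cube rescaled to unit size, $F=(p-p_0)/s_Q$ has sup norm and top Hölder seminorm $O(H^\beta/s_Q)$. By the interpolation inequality for Hölder norms, $\|F\|_{C^\beta}\lesssim H^\beta/s_Q\le1$. Likewise $\|p_0/s_Q\|_{C^\beta}\lesssim1$. Therefore
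$$\log(p/p_0)=F\int_0^1(p_0/s_Q+uF)^{-1}du$$
belongs to the class of Lemma 8 with $A=CH^\beta/s_Q$ and $V=2\kappa_QH^2$.

On $Q$, we have $\Delta\lesssim s_Q\log^2(p/q)$. We therefore record $\log(p/p_0)$ with $m=Ns_QH^d$. Writing $\sigma=s_Q/h^{\beta-2}\gtrsim h^{1/2}$, we compute
$$mA^2\asymp(H/h)^{d+2\beta}/\sigma,\qquad mV^2\asymp(H/h)^{d+4}\sigma\kappa_Q^2.$$
The first term of Lemma 8 is $O((H/h)^d)$, because $\sigma\gtrsim(h/H)^{2\beta(d-1)}$. So $Q$ contributes at most
$$Ch^{-d}|Q|\big(1+\kappa_Q^\lambda\,\sigma^{(\lambda-\mu)/2}\big)\tag{4.14}$$
to the price.

Suppose that $\beta>2d-2$. The constraint in Lemma 8 holds at $\lambda=\mu=d/(d+\beta+2)<1/3$. Perturb this pair, keeping $\lambda<1/3$, so that $\lambda>\mu$ when $\sigma\le1$ and $\lambda<\mu$ when $\sigma>1$. Lemma 9, applied to each pair of coordinates, gives
$$\sum_{Q:\,s_Q=s}|Q|\kappa_Q^\lambda\lesssim1\qquad\text{for every }s.$$
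The remaining sum over dyadic $s$ is geometric. Hence (4.14) sums to $O(h^{-d})$.

If $d=\beta=2$, take $\lambda=1/2$ and $\mu=1/6$. Fix a level $s\gtrsim h^{1/2}$. The grid of $\mathcal B_s(p)$ has mesh of order $\sqrt s$, which is larger than $H$. Each flat cube with $s_Q=s$ thus lies in a single box $B$. On the cube, $\log p-\phi_B^p$ is additive, and the mixed increments of $\phi_B^p$ sum to $O(\ell)$. By Cauchy–Schwarz,
$$\sum_{Q:\,s_Q=s}|Q|\kappa_Q^{1/2}\lesssim\sum_B(\ell|B|)^{1/2}\lesssim\ell^C.$$
Since $\sum_ss^{1/6}\ell^C\lesssim1$, the total is again $O(h^{-d})$.

#### 4.3.5. Finishing the proof: the other cubes

We show that the remaining cubes contribute $o(h^{-d})$, apart from the term (4.9) already counted.

First consider cubes that are neither low nor flat. On dyadic cubes of side $H_1\asymp h^{1-1/\beta}$, the function $p$ is within $o(s_1)$ of a Taylor polynomial. In an $H$-cube that is neither low nor flat, this polynomial crosses a power of two in $[s_1/4,1]$. There are $O(L)$ such values. By (A5), these $H$-cubes have total volume $O(LH/H_1)=\tilde O(h^{1/(2\beta)})$.

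Put $\varepsilon=1/(30\beta)$. Call a box of $\mathcal B_{1/N}(p)$ *large* if $|B|\ge h^{2\varepsilon}$. All large boxes have been recorded. By part 1 of Proposition 2, there are $\tilde O(h^{-\varepsilon})$ of them, and the other boxes have total volume $\tilde O(h^\varepsilon)$.

Call a non-flat $H$-cube *exceptional* unless $p<1/N$ on it, or it is low and lies in a large box. A low exceptional cube either meets $U$ without lying in $U$, or meets the boundary of a large box, or lies in the union of the other boxes. The exceptional cubes therefore have total volume
$$\tilde O(h^{1/(2\beta)}+H+Hh^{-\varepsilon}+h^\varepsilon)=\tilde O(h^\varepsilon).$$

In a large box, $h\le2^{-J}=\tilde O(h^{1-\varepsilon})$. Its *cells* are the images of the $2^{-J}$-cubes under rescaling. Call a cell *heavy* if $\phi_B^p$ has $\Omega>h^{15/8}$ on it. By (4.5), the fraction of heavy cells is $\tilde O(h^{1/8-2\varepsilon})$.

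Record the exceptional cubes and heavy cells, and let $Z$ be their union. Divide them into pieces of side at most $h_*=h^{1+\varepsilon/(2d)}$, and record a rounded Taylor polynomial of $p$ on each piece. The length is
$$\tilde O\big(H^{-d}+(h^\varepsilon+h^{1/8-3\varepsilon})h_*^{-d}\big)=o(h^{-d}).$$
Now $|p-q|\lesssim h_*^\beta$ on $Z$. By (4.13),
$$\int_Z|p-q|g=\tilde O(h_*^\beta h^2)=o(h^{\beta+2}).$$

On the rest of the non-flat cubes, either $p\vee q<1/N$, or the point lies in a low cube and in a non-heavy cell of a large box. By (4.6) and (4.12), the integral of $(p+q)g^2$ over points of the second kind is
$$\tilde O\big(s_1(h^{4-4\varepsilon}+h^{15/4})\big)=\tilde O(h^{\beta+9/4}).$$
By (4.10), the total price is $O(h^{-d})$. ∎

#### 4.3.6. Proof of Lemma 8

Polynomial approximation gives $\|W_{\mathbf j}f\|_\infty\lesssim A2^{-\beta j_1}$. For the blocks with $j_2=0$, apply Lemma 6 with exponents on either side of $2/(2\beta+1)$. Their total cost is $O((mA^2)^{1/(2\beta+1)})$.

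For $j_2\ge1$, the argument for (4.3) applies with $\int|\partial_1\partial_2f|$ in place of the mixed increment. Hence
$$\|W_{\mathbf j}f\|_1\lesssim\min\big\{VD^{-2/d},\ AD^{-\beta/d}2^{-\beta(j_1-j_d)/d}\big\}.$$
Apply Lemma 6 with exponent $\lambda+\mu\pm\delta$ for a small fixed $\delta$, giving the two bounds weights $\lambda$ and $\mu\pm\delta$. The block costs at most
$$C(mV^2)^{\lambda/2}(mA^2)^{\mu/2}\,\big(mA^2D^{-1-2\beta/d}\big)^{\pm\delta/2}\,2^{-c(j_1-j_d)}.$$
Choose the better sign for each $D$. The product of the last two factors then has a bounded sum over $\mathbf j$. ∎

#### 4.3.7. Proof of Lemma 9

Let $n=1/H$. Fix an $H$-cube $Q'$ in the last $d-2$ coordinates, and let $E\subset[n]^2$ index the cubes in question above $Q'$.

Consider a grid rectangle $[x,x']\times[y,y']$ whose four corner cells belong to $E$, and fix $z\in Q'$. The set where $p(\cdot,\cdot,z)>0$ is a lattice. Within the rectangle it is a product set, since
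$$(\xi,\zeta)=\big((\xi,\zeta_1)\wedge(x',y)\big)\vee\big((\xi_1,\zeta)\wedge(x,y')\big).$$
We may therefore telescope over the grid generated by the cells of $E$ in the rectangle. The mixed increments of $\log p$ over these cells sum to at most $\log64<5$. Averaging over $z$ shows that the rectangle contains at most $5n^2/\kappa$ cells of $E$.

Now count the quadruples $(i,i',i'',j)$ with $i\le i'\le i''$ and $(i,j),(i',j),(i'',j)\in E$. By convexity, there are at least $(\#E)^3/(6n^2)$. For fixed $i,i''$, the extreme admissible values of $j$ determine a rectangle as above. So there are at most $5n^4/\kappa$. It follows that $\#E/n^2\le(30/\kappa)^{1/3}$. ∎

### 4.4. Proof of Theorem 5

#### 4.4.1. Setup

Fix a smooth density $\chi$ supported in $[1/2,1]$. For $0<s\le1$ and a smooth convex function $\Psi$, define the MTP₂ density
$$\rho_0(x)\propto\big(s+(1-s)\chi(x_1)\big)\,e^{\Psi(x_1+\dots+x_d)}.\tag{4.15}$$
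If $|\Psi|\le1/10$ on $[0,d]$, then $\rho_0\ge0.8s$.

**Lemma 10.** *Let $s\ge2t$ and $h=(s/N)^{1/(d+2\beta)}$. Suppose that $h^\beta\le s$, $\rho_0\ge0.8s$ and $\|\rho_0\|_{C^\beta}\le C(d,\beta)$. Suppose also that on $M$ non-overlapping cubes of side $h$,*
$$\rho_0\asymp s,\qquad|\nabla^k\log\rho_0|\lesssim h^{-k}\ \ (k=1,2),\qquad\partial_i\partial_j\log\rho_0\gtrsim h^{\beta-2}/s\ \ (i\ne j).$$
*Then $\mathfrak R_N(t)\gtrsim M/N$.*

*Proof.* Let $\psi_1,\dots,\psi_M$ be rescaled copies of a smooth mean-zero bump, supported inside the cubes. For $\xi\in\{0,1\}^M$, put
$$\rho_\xi=\rho_0+ch^\beta\sum_k\xi_k\psi_k.$$
The second derivatives of $\log(\rho_\xi/\rho_0)$ are $O(ch^{\beta-2}/s)$. So $\rho_\xi\in\mathcal F_t$ for small $c$ and large $R_0$. The squared Hellinger distance is additive over the cubes, and each differing coordinate contributes order $c^2h^{2\beta+d}/s=c^2/N$. Assouad's lemma [20, Chapter 2] gives the claim. ∎

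#### 4.4.2. The polynomial terms

**The term $u_1$.** Take $\Psi=0$, $s=2t\vee N^{-\beta/(\beta+1)}$ and $h=(s/N)^{1/(1+2\beta)}$, so that $h^\beta\le s$. Use order $1/h$ bumps that depend only on $x_1\in[0,1/2]$. Every nonnegative function of $x_1$ is MTP₂. The proof of Lemma 10 then gives the lower bound $1/(Nh)\asymp u_1$. The same construction in $k$ variables gives $u_k$ when there is no shape constraint.

**Case $\beta\ge2$.** Take $\Psi(u)=u^2/(10d^2)$ and
$$s=2t\vee N^{-(\beta-2)/(\beta+2+d)}.$$
Then $h^{\beta-2}\le s$. Lemma 10 applies to $M\asymp h^{-d}$ cubes in $\{x_1\le1/2\}$ and gives $r_N(t)$. For $\beta=2$, this bound is $N^{-4/(d+4)}$. By inclusion of Hölder balls, it also holds for $\beta<2$. This supplies the second term of $r_N(t)$ for $d=3$ and $d=4$.

**Case $d\ge5$ and $1\le\beta<2$.** Take $s=1$. Choose order $h^{1-\beta}$ points $b_k\in[d/4,3d/4]$ with spacing $h^{\beta-1}$. Let $\zeta\ge0$ be a smooth bump equal to $1$ on $[-d,d]$, and define
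$$\Psi''(u)=ch^{\beta-2}\sum_k\zeta\big((u-b_k)/h\big),\qquad\Psi(0)=\Psi'(0)=0.$$
For $0<v\le d$,
$$|\Psi'(u+v)-\Psi'(u)|\lesssim\min\{h^{\beta-2}v,\ h^{\beta-1}+v\}\lesssim v^{\beta-1}.$$
Thus $\Psi$ has bounded $C^\beta$ norm, and $|\Psi|\le1/10$ for small $c$. Apply Lemma 10 to the grid cubes that meet the hyperplanes $\sum_ix_i=b_k$. There are $M\asymp h^{2-\beta-d}$ of them, and $M/N\asymp N^{-(\beta+2)/(d+2\beta)}$. The construction for $\beta=1$ also covers $\beta<1$.

#### 4.4.3. The logarithm for $2<\beta<d-2$

Put $h=(NL^2)^{-1/(\beta+2+d)}$ and $s=h^{\beta-2}/L^2$, so that $Nh^{d+2\beta}=s$. Fix a smooth convex function $\Phi$ that vanishes on $(-\infty,0]$ and satisfies $\Phi'\le c$. Choose it so that $\Phi''$ is compactly supported and positive on $[1,2]$. Take $\Psi(u)=\Phi(L(1/4-u))$.

Before normalization, (4.15) equals $s+(1-s)\chi(x_1)+s(e^\Psi-1)$. The last term has $C^\beta$ norm $O(sN^cL^{\beta+1})$, which is $o(1)$ for small $c$.

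The slab $\{1\le L(1/4-\sum_ix_i)\le2\}$ has volume of order $1/L$. On it, $\rho_0\asymp s$ and $\partial_i\partial_j\log\rho_0\asymp L^2=h^{\beta-2}/s$. Lemma 10 with $M\asymp h^{-d}/L$ gives the stated bound.

#### 4.4.4. The logarithm for $d=2$ and $\beta<2$

Let $w$ take the values $1/3,-1,1,-1/3$ on the four quarters of $[0,1]$, and put $\Lambda(x)=\int_0^xw$. The function $\Lambda$ vanishes at both endpoints and is orthogonal to affine functions. For a $4$-adic interval $I$, let $w_I,\Lambda_I$ be the copies of $w,\Lambda$ rescaled horizontally to $I$ and extended by zero. Each $\Lambda_I$ is affine on every smaller $4$-adic interval. Hence the $\Lambda_I$ are pairwise orthogonal.

Fix $\delta\in(0,1)$ with $\beta(1+2\delta)<2$. Let $n$ be a large integer and $k=\lfloor\delta n\rfloor$. For signs $\xi_{I,J}$, define
$$f_j=\sum_{|I|=4^{-n-j},\ |J|=4^{-n+j}}\xi_{I,J}\,w_I\otimes w_J,\qquad P_\xi=\prod_{j=1}^k(1+f_j)\ge0.$$
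There are $M=k16^n$ signs. Grouping terms by their extreme indices gives
$$P_\xi-1=\sum_jf_j+\sum_{j<j'}f_jf_{j'}\prod_{j<i<j'}(1+f_i).$$
Consider a rectangle with $|I|=4^{-n-j'}$ and $|J|=4^{-n+j}$. There the $(j,j')$ term is a multiple of $w_I\otimes w_J$, with coefficient at most $2^{j'-j}$ in absolute value.

Thus $G_\xi(x,y)=\int_0^x\int_0^y(P_\xi-1)$ has an orthogonal expansion in the functions $\Lambda_I\otimes\Lambda_J$. Its coefficients are $16^{-n}\xi_{I,J}$ when $j=j'$, and at most $16^{-n}2^{-(j'-j)}$ in absolute value otherwise. It follows that $\int G_\xi=0$ and
$$\|G_\xi\|_2^2\lesssim k16^{-2n},\qquad\|G_\xi\|_\infty\lesssim k16^{-n},\qquad\operatorname{Lip}(G_\xi)\lesssim k16^{-n}4^{n+k}.$$
If $\xi$ and $\xi'$ differ in at least $M/8$ places, orthogonality gives
$$\|G_\xi-G_{\xi'}\|_2^2\asymp k16^{-2n}.\tag{4.16}$$

Extend $G_\xi$ periodically. Convolve it with a smooth probability kernel of width $4^{-n-2k}$, and call the result $\tilde G_\xi$. The uniform change is $O(k4^{-k}16^{-n})$, so (4.16) persists. Moreover,
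$$\|\tilde G_\xi\|_{C^\beta}\lesssim k16^{-n}4^{\beta(n+2k)}=o(1),\qquad\partial_1\partial_2\tilde G_\xi\ge-1.$$
The densities $\rho_\xi\propto\exp((xy+\tilde G_\xi)/4)$ therefore belong to $\mathcal F_{1/2}$. Their logarithms are uniformly bounded, and each $\tilde G_\xi$ has mean zero. Their squared Hellinger distances and Kullback–Leibler divergences are thus comparable to $\|\tilde G_\xi-\tilde G_{\xi'}\|_2^2$.

By the Varshamov–Gilbert bound, there are $e^{cM}$ sign vectors at mutual Hamming distance at least $M/8$. Let $n$ be minimal with $16^{3n}\ge C_1N$. The divergences between the $N$-fold products are then $O(M/C_1)$. For a large constant $C_1$, Fano's method [20, Theorem 2.5] yields
$$\mathfrak R_N(t)\gtrsim k16^{-2n}\asymp N^{-2/3}\log N.\qquad∎$$

## 5. Conclusion and discussion

We have found the minimax Hellinger rate for smooth MTP₂ densities up to logarithmic factors, for every dimension, smoothness and lower bound. The rate is exact up to constants outside the two cases listed in Theorem 4.

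The main remaining question is the logarithmic factor for vanishing densities when $2<\beta\le2d-2$. Theorem 5 shows that one is present for $\beta<d-2$, but we do not determine its power. The threshold $2d-2$ comes from the exponent $1/3$ in Lemma 9 and may not be intrinsic. We also do not know the exact order when $(d,\beta)=(2,1)$ and $t$ tends to zero more slowly than $(\log N)^{-4}$.

Finally, our estimator depends on $(\beta,R,t)$ and searches a large finite set. It would be useful to attain these rates with an efficient procedure such as the one in [10].

## Appendix A. Existing results

**(A1) Estimation by testing [2].** Suppose that every density in a class is within Hellinger distance $\epsilon$ of a fixed set of at most $e^K$ densities. Then an estimator with values in that set satisfies $\mathbb E\operatorname{Hel}^2\le C(\epsilon^2+(K+1)/N)$ throughout the class, with $C$ universal.

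**(A2) Hölder entropy [14].** For $0<\eta\le1$, the unit ball of $C^\beta([0,1]^k)$ can be covered by $\exp(C\eta^{-k/\beta})$ sets of diameter $\eta$ in the sup norm.

**(A3) Finner's inequality [8].** Let $f_1,\dots,f_d\ge0$ be functions of finitely many discrete variables, each of which enters exactly two of the functions. Then $\sum\prod_if_i^{1/2}\le\prod_i(\sum f_i)^{1/2}$, where each sum on the right runs over the variables of $f_i$.

**(A4) Four functions theorem [12].** Suppose that nonnegative integrable functions on a cube satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ for all $x,y$. Then $\int f_1\int f_2\le\int f_3\int f_4$.

**(A5) Tubes around zero sets [21].** For $0<\delta\le1$, the $\delta$-neighbourhood of the zero set of a nonzero polynomial of degree at most $k$ meets $[0,1]^d$ in volume at most $C(d,k)\delta$.

## References

1. L. Birgé. On estimating a density using Hellinger distance and some other strange facts. *Probab. Theory Related Fields* 71, 1986.
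2. L. Birgé. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* 42, 2006.
3. M. Sh. Birman and M. Z. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sb.* 73, 1967.
4. R. Blei, F. Gao and W. V. Li. Metric entropy of high dimensional distributions. *Proc. Amer. Math. Soc.* 135, 2007.
5. A. Carbery, M. Christ and J. Wright. Multidimensional van der Corput and sublevel set estimates. *J. Amer. Math. Soc.* 12, 1999.
6. A. Cohen, R. DeVore, P. Petrushev and H. Xu. Nonlinear approximation and the space $BV(\mathbb R^2)$. *Amer. J. Math.* 121, 1999.
7. B. Fang, A. Guntuboyina and B. Sen. Multivariate extensions of isotonic regression and total variation denoising via entire monotonicity and Hardy–Krause variation. arXiv:1903.01395.
8. H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20, 1992.
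9. F. Gao and J. A. Wellner. Entropy estimate for high dimensional monotonic functions. arXiv:math/0512641.
10. J.-C. Hütter, C. Mao, P. Rigollet and E. Robeva. Optimal rates for estimation of two-dimensional totally positive distributions. arXiv:2006.07727.
11. J.-C. Hütter, C. Mao, P. Rigollet and E. Robeva. Estimation of Monge matrices. arXiv:1904.03136.
12. S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities, I. *J. Multivariate Anal.* 10, 1980.
13. T. Keleti. Density and covering properties of intervals of $\mathbb R^n$. *Mathematika* 47, 2000.
14. A. N. Kolmogorov and V. M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14, 1959.
15. A. Mösching and L. Dümbgen. Estimation of a likelihood ratio ordered family of distributions. arXiv:2007.11521.
16. E. Robeva, B. Sturmfels, N. Tran and C. Uhler. Maximum likelihood estimation for totally positive log-concave densities. arXiv:1806.10120.
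17. M. Talagrand. The small ball problem for the Brownian sheet. *Ann. Probab.* 22, 1994.
18. V. N. Temlyakov. An inequality for trigonometric polynomials and its application for estimating the entropy numbers. *J. Complexity* 11, 1995.
19. D. M. Topkis. The structure of sublattices of the product of $n$ lattices. *Pacific J. Math.* 65, 1976.
20. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
21. R. Wongkew. Volumes of tubular neighbourhoods of real algebraic varieties. *Pacific J. Math.* 159, 1993.
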